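\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bba}{\mathbb{A}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\os}{\mathcal{O}}
\newcommand{\ds}{\mathcal{D}}
\newcommand{\es}{\mathcal{E}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\ls}{\mathcal{L}}
\newcommand{\ms}{\mathcal{M}}
\newcommand{\ns}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\lct}{lct}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

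\begin{abstract}
We compute, apart from integer roots, the Bernstein-Sato polynomials of general complete intersections with prescribed monomials and sufficiently large codimension. For cones over general complete intersections of hypersurfaces of the same degree, we compute the whole polynomial.
\end{abstract}

\title[Bernstein-Sato polynomials]{The Bernstein-Sato polynomials of general complete intersections with prescribed monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex variety and let $\fa\subset\os_X$ be the ideal generated by a tuple $\bff=(f_1,\dots,f_r)$ of nonzero regular functions. Budur, Musta\c{t}\u{a}, and Saito \cite{BMS06a} attached to $\fa$ a \textit{Bernstein-Sato polynomial} $b_{\fa}(s)=b_{\bff}(s)$, which extends the classical one of a hypersurface. Its roots are negative rational numbers, and the largest is $-\lct(\fa)$. When $\bff$ defines a nonempty complete intersection $Z$ of codimension $r$, the polynomial is divisible by $s+r$. Dirks \cite{Dir25} proved that the largest root of the quotient is $-\widetilde{\alpha}(Z)$, where $\widetilde{\alpha}(Z)$ is the minimal exponent introduced in \cite{CDMO24}.

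This one root is now known for several classes of complete intersections. Cones were treated in \cite{CDMO24} and \cite{CDM25}. Lee \cite{Lee26} treated semi-quasihomogeneous and Khovanskii non-degenerate complete intersections under transversality assumptions, and showed that $\widetilde{\alpha}(Z)$ can be read off from the weights or the Newton polyhedra. It is natural to ask for all the other roots.

For hypersurfaces, there is a classical formula for weighted homogeneous isolated singularities (see \cite{Kas03}). Beyond this case, the roots are not determined by the Newton polyhedron \cite{Kat81}. Moreover, a general member of a monomial ideal can have many roots that the ideal does not have. In higher codimension, the roots have been determined for monomial ideals \cite{BMS06b}, \cite{BMS06c} and for certain determinantal ideals \cite{LRWW17}. We have found no formula in the literature even for the cone over a general complete intersection. (The closed formula in \cite{Tor09} concerns a different polynomial, attached to a function on a complete intersection.)

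Our main result says that higher codimension is better behaved than codimension one: the non-integer roots of a general complete intersection are those of the monomial ideal that supports its equations. To state it, let $R=\bbc[x_1,\dots,x_n]$ and $\fm=(x_1,\dots,x_n)$. Let $\fa\subset\fm$ be a nonzero monomial ideal with Newton polyhedron $P(\fa)$, and call $u\in\bbz^n_{\geq0}$ an exponent of $\fa$ if $x^u\in\fa$. We put
$$
\ell(\fa)=\max\{\dim Q \ |\ \text{$Q$ is a bounded face of $P(\fa)$ containing exactly $\dim Q+1$ exponents of $\fa$}\}.
$$
Thus $\ell(\fa)=0$ if and only if every bounded edge of $P(\fa)$ contains at least three exponents. This holds, for instance, when $\fa$ is the $k$th power of a monomial ideal with $k\geq2$.

\begin{theorem}\label{main}
With the above notation, let $f_1,\dots,f_r$ be general linear combinations of a finite set of monomials generating $\fa$. Suppose that one of the following conditions holds:
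\begin{enumerate}
\item[i)] $r\geq \ell(\fa)+3$.
\item[ii)] $r=\ell(\fa)+2$, the ideal $\fa$ is $\fm$-primary, and the blow-up of $\bba^n$ along $\fa$ is smooth.
\end{enumerate}
Then there is a finite set $J\subset\bbz_{\geq r}$ such that
$$
b_{\bff}(s)=b_{\fa}(s)\prod_{j\in J}(s+j).
$$
In particular, $b_{\bff}(s)$ and $b_{\fa}(s)$ have the same non-integer roots, with the same multiplicities.
\end{theorem}

If $V(\fa)$ has codimension at least $r$, then $\bff$ defines a Khovanskii non-degenerate complete intersection $Z$, whose singularities need not be isolated. By the theorem, the combinatorial description of the roots of $b_{\fa}(s)$ in \cite{BMS06b} gives all the non-integer roots for $Z$. The proof also gives $\widetilde{\alpha}(Z)=\lct(\fa)$, which is Lee's formula when the Newton polyhedra coincide. The bound on $r$ is sharp up to one: for every value of $\ell(\fa)$, the conclusion can fail when $r=\ell(\fa)+1$ (see Example \ref{sharp}).

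For cones, we determine the integer roots as well.

\begin{theorem}\label{cone}
Let $f_1,\dots,f_r\in R$ be general homogeneous polynomials of degree $d\geq2$, with $2\leq r<n$. If we put $m=\max\{r,\lceil n/d\rceil\}$, then
$$
b_{\bff}(s)=(s+r)\prod_{i=0}^{d-1}\Big(s+\frac{n+i}{d}\Big)\prod_{j=m+1}^{n+r-1-m}(s+j).
$$
\end{theorem}

For comparison, when $r=1$, every multiple of $\frac1d$ between $\frac nd$ and $n-\frac nd$ is the negative of a root. A second equation confines the non-integer roots to an interval of length less than one.

Half of Theorem \ref{main} holds for arbitrary ideals. Let $h_1,\dots,h_N$ be linearly independent regular functions on an irreducible smooth variety $X$, generating an ideal $\fa$. They embed the blow-up $\Bl_{\fa}X$ in $X\times\bbp^{N-1}$. We denote by $\ell$ the largest dimension of a linear subspace of $\bbp^{N-1}$ contained in a fiber of $\Bl_{\fa}X\to X$. For monomials, we have $\ell=\ell(\fa)$ by Lemma \ref{faces}.

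\begin{theorem}\label{general}
With the above notation, let $f_1,\dots,f_r$ be general linear combinations of $h_1,\dots,h_N$, with $r\geq\ell+2$. Then the following hold:
\begin{enumerate}
\item[i)] $b_{\fa}(s)$ divides $b_{\bff}(s)$.
\item[ii)] Every non-integer root of $b_{\bff}(s)$ has the form $\rho-k$, with $b_{\fa}(\rho)=0$ and $k\in\bbz_{\geq0}$.
\end{enumerate}
\end{theorem}

The proofs start from Musta\c{t}\u{a}'s theorem \cite{Mus22}, which computes $b_{\fa}(s)$ from the function $G=\sum_i y_ih_i$ on $X\times\bba^N$. Passing to $\bff$ amounts to restricting $G$ to $X\times L$ for a general linear subspace $L$. The $\ds$-module that defines $b_G(s)$ restricts well, but its generator need not remain a generator, and this is what produces new roots for hypersurfaces. We show that it does remain a generator in the setting of Theorem \ref{main}. A Lefschetz theorem for fundamental groups lifts every simple quotient of the restricted module to $X\times\bba^N$. The torus action, used as in the computation of Bernstein-Sato polynomials of monomial ideals in \cite{BMS06a} and \cite{BMS06c}, shows that there are only finitely many such lifts up to scalars. The generator then survives in all of them when $L$ is general.

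We note the limits of these results. The equations must share their monomials, so we do not treat the unequal Newton polyhedra allowed in \cite{Lee26}. Khovanskii non-degeneracy cannot replace the generality of the coefficients (see Example \ref{special}). We determine $J$ only for cones, and we do not know whether the extra assumptions in condition ii) of Theorem \ref{main} are needed.

\subsection{Outline of the paper}
In Section \ref{background} we collect the facts we use about Bernstein-Sato polynomials, non-characteristic restriction, and general linear sections. In Section \ref{universal} we bound the supports of the $\ds$-modules attached to $G$, and in Section \ref{divisibility} we prove Theorem \ref{general}. Section \ref{multone} contains a multiplicity one theorem for monomial ideals. Theorems \ref{main} and \ref{cone} are proved in Sections \ref{monomial} and \ref{cones}.

\subsection{Convention}
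We work over $\bbc$, with left $\ds$-modules. For a vector space $V$, we write $\bbp(V)$ for the space of lines in $V$. An empty product equals $1$.

\section{Background}\label{background}

\subsection{Bernstein-Sato polynomials}\label{bs}
Let $\varphi$ be a nonzero regular function on an irreducible smooth variety $Y$. We consider the $\ds_Y[s]$-module $\es_{\varphi}=\os_Y[s,\varphi^{-1}]\varphi^s$ and its $\ds_Y$-linear automorphism $t$ given by $s\mapsto s+1$. We put
$$
\Lambda_{\varphi}=\ds_Y[s]\varphi^s\qquad\text{and}\qquad \ns_{\varphi}=\Lambda_{\varphi}/t\Lambda_{\varphi},
$$
and denote by $\eta_{\varphi}\in\ns_{\varphi}$ the class of $\varphi^s$. Note that $\es_{\varphi}=\bigcup_k t^{-k}\Lambda_{\varphi}$. The polynomial $b_{\varphi}(s)$ is the minimal polynomial of $s$ on $\ns_{\varphi}$. Equivalently, it generates the annihilator of $\eta_{\varphi}$ in $\bbc[s]$.

The functions that we consider satisfy $\theta\varphi=\varphi$ for some vector field $\theta$, so that $\Lambda_{\varphi}=\ds_Y\varphi^s$. By \cite[Section 5]{Kas76}, the characteristic variety of $\Lambda_{\varphi}$ is
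$$
W_{\varphi}=\overline{\{(p,c\,d\varphi(p))\ |\ p\in Y,\ c\in\bbc\}}\subset T^*Y,
$$
and $W_{\varphi}\cap\{\varphi=0\}$ is Lagrangian. The module $\ns_{\varphi}$ is supported on $\{\varphi=0\}$ and is regular holonomic (see \cite{Kas83}).

Given nonzero $f_1,\dots,f_r\in\os_X(X)$, let $g=\sum_{i=1}^r z_if_i$, a function on $X\times\bba^r$. By \cite[Theorem 1.1]{Mus22}, we have
\begin{equation}\label{mustata}
b_g(s)=(s+1)b_{\bff}(s).
\end{equation}

\begin{lemma}\label{zero section}
If $U=X\times(\bba^r\setminus\{0\})$, then $b_g(s)=b_{g|_U}(s)\prod_{j\in J}(s+j)$ for some finite set $J\subset\bbz_{\geq r}$.
\end{lemma}
\begin{proof}
The polynomial $b_{g|_U}(s)$ divides $b_g(s)$, and the quotient generates the annihilator in $\bbc[s]$ of $v=b_{g|_U}(s)\eta_g$. The submodule generated by $v$ is supported on $X\times\{0\}$. By Kashiwara's equivalence, $\theta=\sum_i z_i\partial_{z_i}$ acts on it semisimply, with eigenvalues in $\bbz_{\leq -r}$. Since $\theta\eta_g=s\eta_g$ and $s$ is $\ds$-linear, we have $p(s)v=p(\theta)v$ for every polynomial $p$. The lemma follows.
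\end{proof}

\subsection{Non-characteristic restriction}\label{restriction}
We refer to \cite{HTT08} for the facts in this section. Let $i\colon Y'\to Y$ be the inclusion of a smooth locally closed subvariety. Suppose that $Y'$ is non-characteristic for a coherent $\ds_Y$-module $\ms$, that is, its conormal bundle meets the characteristic variety of $\ms$ only along the zero section. Then $i^*\ms$ is a coherent $\ds_{Y'}$-module and the higher derived pullbacks of $\ms$ vanish. In particular, $i^*$ is exact on the subquotients of $\ms$.

Now fix a Whitney stratification of $Y$ with connected strata. We say that a regular holonomic module is \textit{adapted} if its characteristic variety lies in the union of the conormal bundles of the strata. Under the Riemann-Hilbert correspondence, these are the perverse sheaves that are constructible with respect to the stratification.

Let $j\colon S\to Y$ be a stratum. For an adapted module $\ms$, we consider the local system
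$$
\hs_S(\ms)=j^{-1}\hs^{-\dim S}(\DR\ms).
$$
For a local system $\ls$ on $S$, we denote by $J_S(\ls)$ the module that corresponds to ${}^p\hs^0(Rj_*\ls[\dim S])$, and by $\IC_S(\ls)\subset J_S(\ls)$ the minimal extension. The complex $j^{-1}\DR\ms$ lies in degrees $\leq-\dim S$, while $Rj_*\ls[\dim S]$ lies in perverse degrees $\geq0$. Adjunction therefore gives
\begin{equation}\label{adjunction}
\Hom(\ms,J_S(\ls))=\Hom(\hs_S(\ms),\ls).
\end{equation}
The resulting map $\ms\to J_S(\hs_S(\ms))$ is surjective in a neighborhood of $S$. The simple adapted modules are the $\IC_S(\ls)$ with $\ls$ irreducible.

If $Y'$ is transversal to all the strata, then it is non-characteristic for all adapted modules. In this case, $i^*$ commutes with $\hs_S$, $J_S$, and $\IC_S$, with $S$ replaced by $S\cap Y'$, and it is compatible with \eqref{adjunction}.

\subsection{General linear sections}
Parts i) and ii) of the following lemma follow from Kleiman's transversality theorem \cite{Kle74}. Part iii) is the form of the Lefschetz theorem due to Deligne (see \cite[Theorem 1.1]{FL81}).

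\begin{lemma}\label{lefschetz}
Let $S$ be a connected smooth variety, let $S'\subset S$ be a dense open subset, and let $p\colon S\to\bbp(V)$ be a morphism whose image has codimension $e$. For a general linear subspace $L\subset V$ of dimension $r$, if we put $S_L=p^{-1}(\bbp(L))$, then the following hold:
\begin{enumerate}
\item[i)] $p$ is transversal to $\bbp(L)$, and $S'\cap S_L$ is dense in $S_L$.
\item[ii)] If $e\leq r-1$, then $S_L$ is nonempty.
\item[iii)] If $e\leq r-2$, then $S_L$ is connected and $\pi_1(S_L)\to\pi_1(S)$ is surjective.
\end{enumerate}
\end{lemma}

\section{The universal member of a linear system}\label{universal}

Throughout this section, let $X$, $h_1,\dots,h_N$, $\fa$, and $\ell$ be as in Theorem \ref{general}. We put $V=\bba^N$, with coordinates $y_1,\dots,y_N$, and consider the function $G=\sum_i y_ih_i$ on $X\times V$. The vector field $\theta=\sum_i y_i\partial_{y_i}$ satisfies $\theta G=G$. We regard $h(x)=(h_1(x),\dots,h_N(x))$ as an element of $V^*$, and denote by $C_x\subset V^*$ the affine cone over the fiber of $\Bl_{\fa}X$ at $x$.

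\begin{lemma}\label{codim}
The $V^*$-component of every covector in $W_G$ at a point $(x,y)$ lies in $C_x$. Consequently, if $S\subset X\times V$ is an irreducible subvariety whose conormal variety is contained in $W_G$, then the image of $S$ in $V$ has codimension at most $\ell+1$.
\end{lemma}
\begin{proof}
The $V^*$-component of $c\,dG$ at $(x,y)$ is $c\,h(x)\in C_x$. Since $\{(x,\xi)\ |\ \xi\in C_x\}$ is closed in $X\times V^*$, we get the first assertion.

Let $\Delta$ be the closure of the image of $S$, of codimension $e$, and let $(x,y)\in S$ be a general point. For every $\xi\in(T_y\Delta)^{\perp}$, the covector $(0,\xi)$ is conormal to $S$. Thus $C_x$ contains a vector space of dimension $e$, and $e-1\leq\ell$.
\end{proof}

\begin{lemma}\label{faces}
If $X=\bba^n$ and the $h_i=x^{u_i}$ are distinct nonconstant monomials, then $\ell=\ell(\fa)$.
\end{lemma}
\begin{proof}
The torus $T=(\bbc^*)^n$ acts on $\Bl_{\fa}X$, and its orbits in the fiber over $0$ correspond to the bounded faces of $P(\fa)$. The orbit of a face $Q$ has dimension $\dim Q$, and the $i$th coordinate is nonzero on it exactly when $u_i\in Q$. The exponents of $\fa$ on $Q$ give minimal generators of $\fa$, hence they are all among the $u_i$. If there are $\dim Q+1$ of them, then the closure of the orbit is a coordinate subspace of $\bbp^{N-1}$. Thus $\ell\geq\ell(\fa)$.

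Conversely, consider the pairs $(x,\Pi)$ such that $\Pi$ is an $\ell$-plane in the fiber over $x$. They form a nonempty $T$-variety that is proper over $X$. By scaling $x$ to $0$ and applying the Borel fixed point theorem, we find a $T$-stable $\ell$-plane $\Pi$ in the fiber over $0$. As the characters $u_i$ are distinct, $\Pi$ is the coordinate subspace indexed by some set $I$ with $|I|=\ell+1$. A general point of $\Pi$ lies in the orbit of the face $Q$ with $I=\{i\ |\ u_i\in Q\}$, so $\dim Q\geq\ell$. Since $Q$ is the convex hull of its $\ell+1$ exponents, we get $\dim Q=\ell$. Thus $\ell\leq\ell(\fa)$.
\end{proof}

\section{A general divisibility for Bernstein-Sato polynomials}\label{divisibility}

The goal of this section is to prove Theorem \ref{general}. We keep the notation of Section \ref{universal}. If $r\geq N$, then $\bff$ generates $\fa$ and there is nothing to prove, here or in Theorem \ref{main}. We therefore assume that $\ell+2\leq r<N$.

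The coefficient vectors of $f_1,\dots,f_r$ form a basis of a general subspace $L\subset V$. In this basis, the restriction of $G$ to $X\times L$ is $g=\sum_i z_if_i$. We put $U=X\times(L\setminus\{0\})$ and denote its inclusion in $X\times V$ by $i$.

The conic Lagrangian variety $W_G\cap\{G=0\}$ is stable under the scaling action of $\bbc^*$ on $V$. We fix, independently of $L$, a Whitney stratification of $X\times V$ by connected $\bbc^*$-stable strata such that this variety lies in the union of their conormal bundles, and such that $X\times\{0\}$ is a union of strata. All subquotients of $\ns_G$ are then adapted. For a stratum $S$, we put $S_L=S\cap U$.

\begin{lemma}\label{faithful}
For general $L$, the following hold:
\begin{enumerate}
\item[i)] $U$ is transversal to all the strata and is non-characteristic for $\Lambda_G$.
\item[ii)] If $\ms$ is a nonzero subquotient of $\ns_G$, then $i^*\ms\neq0$.
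\item[iii)] Let $\sigma$ be a nonzero global section of a simple subquotient $\IC_S(\ls)$ of $\ns_G$, fixed independently of $L$. Then $i^*\sigma$ is nonzero at the general point of every component of $S_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Transversality follows from Lemma \ref{lefschetz}, and it gives the non-characteristic condition along $\{G=0\}$. At any other point of $U$, the fiber of $W_G$ is spanned by $dG$. This covector is not conormal to $U$, because $\theta$ is tangent to $U$ and $\theta G=G\neq0$. This proves i).

If $\IC_S(\ls)$ is a simple subquotient of $\ns_G$, then the conormal variety of $S$ lies in $W_G$. By Lemma \ref{codim}, the image of $S$ in $V$ has codimension at most $r-1$. Thus $S$ is disjoint from $X\times\{0\}$, and $S_L$ is nonempty by Lemma \ref{lefschetz}. Since $i^*$ is exact, this proves ii).

For iii), we work on an affine open set that meets $S$ in a nonempty closed subset. The restriction of $\sigma$ to this set is nonzero, as $\IC_S(\ls)$ is simple. After multiplying it by a regular function, we may assume that it is nonzero and annihilated by the ideal of $S$. By Kashiwara's equivalence, it is then a section of a vector bundle on an open subset of $S$. By transversality, $i^*\sigma$ corresponds to the restriction of this section to $S_L$. We conclude by applying Lemma \ref{lefschetz} to the open set $S'$ where the section does not vanish.
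\end{proof}

\begin{lemma}\label{lattice}
For general $L$, the module $\Lambda'=i^*\Lambda_G$ is a submodule of $\es_{g|_U}$ with $\Lambda'/t\Lambda'=i^*\ns_G$, and
$$
t^k\Lambda'\subset\Lambda_{g|_U}\subset\Lambda'
$$
for some $k\geq0$. Moreover, if $i^*\eta_G$ generates $i^*\ns_G$, then $b_{g|_U}(s)=b_G(s)$.
\end{lemma}
\begin{proof}
The module $\es_G/\Lambda_G$ is a union of successive extensions of copies of $\ns_G$, so its higher derived pullbacks vanish. Thus $\Lambda'$ embeds in $i^*\es_G=\es_{g|_U}$, compatibly with $s$ and $t$. It contains $g^s$, and $\Lambda'/t\Lambda'=i^*\ns_G$ by right exactness. Since $\Lambda'$ is coherent, it lies in $t^{-k}\Lambda_{g|_U}$ for some $k$.

If $i^*\eta_G$ generates $i^*\ns_G$, then $\Lambda'=\Lambda_{g|_U}+t\Lambda'$. Iterating, we get $\Lambda'=\Lambda_{g|_U}+t^k\Lambda'=\Lambda_{g|_U}$, hence $\ns_{g|_U}=i^*\ns_G$. By exactness and Lemma \ref{faithful} ii), a polynomial in $s$ annihilates $i^*\ns_G$ if and only if it annihilates $\ns_G$.
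\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For each root $\rho$ of $b_G(s)$, consider the nonzero section
$$
v_{\rho}=\frac{b_G(s)}{s-\rho}\,\eta_G\in\ns_G.
$$
It has nonzero image in a simple quotient of the submodule that it generates. By Lemma \ref{faithful}, we have $i^*v_{\rho}\neq0$ for general $L$. Thus $b_G(s)$ generates the annihilator of $i^*\eta_G$ in $\bbc[s]$. Since $t\Lambda_{g|_U}\subset t\Lambda'$, this annihilator contains $b_{g|_U}(s)$. Hence $b_G(s)$ divides $b_g(s)$, and part i) follows from \eqref{mustata}.

By Lemma \ref{lattice}, the module $\ns_{g|_U}$ is a subquotient of $\Lambda'/t^{k+1}\Lambda'$, which is annihilated by $b_G(s)b_G(s+1)\cdots b_G(s+k)$. Part ii) now follows from \eqref{mustata} and Lemma \ref{zero section}.
\end{proof}

\section{A multiplicity one theorem for monomial ideals}\label{multone}

In this section and the next, we have $X=\bba^n$, and the $h_i=x^{u_i}$ are distinct nonconstant monomials. For $\rho\in\bbc$, we put
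$$
\ns_{\rho}=\ns_G/(s-\rho)\ns_G
$$
and denote by $\eta$ the image of $\eta_G$ in $\ns_{\rho}$. This module is nonzero only for the finitely many roots $\rho$ of $b_G(s)$. We identify $\ds$-modules on $X\times V$ with modules over the Weyl algebra $D$.

Let $\theta_i=y_i\partial_{y_i}$. The $n+1$ commuting vector fields
\begin{equation}\label{torus}
\theta=\sum_{i=1}^N\theta_i\qquad\text{and}\qquad x_j\partial_{x_j}-\sum_{i=1}^N u_{ij}\theta_i\quad(1\leq j\leq n)
\end{equation}
act semisimply on $D$ by commutators. We denote their centralizer by $D_0$.

\begin{lemma}\label{cyclic}
We have $D_0\,G^s=\bbc[\theta_1,\dots,\theta_N]\,G^s$.
\end{lemma}
\begin{proof}
For $k\in\bbz^N$, we put $u(k)=\sum_i k_iu_i$. We write $[k]_a=\prod_i k_i(k_i-1)\cdots(k_i-a_i+1)$. The algebra $D_0$ is spanned by the operators $P=x^{\alpha}\partial_x^{\beta}y^a\partial_y^b$ with $|a|=|b|$ and $\alpha-\beta=u(a-b)$. For every integer $q\geq0$, we apply $P$ to
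$$
G^q=\sum_{|k|=q}\frac{q!}{k!}\,y^kx^{u(k)}
$$
and substitute $l=k+a-b$. Since $[k]_b/k!=1/(l-a)!=[l]_a/l!$ when $k\geq b$, we obtain
$$
PG^q=\sum_{|l|=q}\frac{q!}{l!}\,p(l)\,y^lx^{u(l)},\qquad\text{where}\quad p(l)=[l]_a\,[u(l-a+b)]_{\beta}.
$$
Thus $PG^q=p(\theta_1,\dots,\theta_N)G^q$ for all $q$, which gives $PG^s=p(\theta_1,\dots,\theta_N)G^s$. The reverse inclusion is clear.
\end{proof}

\begin{theorem}\label{multiplicity one}
For every $\rho\in\bbc$ and every simple holonomic $D$-module $K$, we have
$$
\dim_{\bbc}\Hom_D(\ns_{\rho},K)\leq1.
$$
\end{theorem}
\begin{proof}
If not, then there is a surjection $\ns_{\rho}\to K\oplus K$. The generator $\eta$ is a joint eigenvector of the vector fields \eqref{torus}, with eigenvalue $(\rho,0,\dots,0)$. Thus $\ns_{\rho}$ is the direct sum of its joint eigenspaces, and the one that contains $\eta$ is $D_0\eta$.

Let $K_0\subset K$ be the joint eigenspace with the same eigenvalue. It is nonzero and is stable under $A=\bbc[\theta_1,\dots,\theta_N]$, and $D_0\eta$ surjects onto $K_0\oplus K_0$. By Lemma \ref{cyclic}, it follows that $K_0\oplus K_0$ is a cyclic $A$-module. In particular, $K_0\simeq A/I$ for a proper ideal $I$. Tensoring with the residue field at a maximal ideal containing $I$, we find that $\bbc^2$ is spanned by one vector, a contradiction.
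\end{proof}

\section{General complete intersections with prescribed monomials}\label{monomial}

This section is devoted to the proof of Theorem \ref{main}. We use the notation of Sections \ref{divisibility} and \ref{multone}, and recall that $\ell=\ell(\fa)$. We begin with a lemma that is needed only under condition ii).

\begin{lemma}\label{borderline}
Suppose that $\fa$ is $\fm$-primary and that $\Bl_{\fa}X$ is smooth. Let $S$ be a stratum whose closure is the support of a simple subquotient of $\ns_G$, and whose image in $V$ has codimension $\ell+1$. Then the following hold:
\begin{enumerate}
\item[i)] $S\subset\{0\}\times V$.
\item[ii)] Every nonzero quotient of $\ns_{\rho}$ that is supported on $\overline S$ has the form $\IC_S(\ls)$, with $\ls$ of rank one.
\end{enumerate}
\end{lemma}
\begin{proof}
On $(X\setminus\{0\})\times V$, we have $dG\neq0$. The hypersurface $\{G=0\}$ is there a vector bundle over $X\setminus\{0\}$, and $W_G\cap\{G=0\}$ is its conormal bundle. This hypersurface dominates $V$, since the hyperplane $h(x)^{\perp}$ is not constant. This proves i). We write $\overline S=\{0\}\times\Delta$, where $\Delta\subset V$ is a cone.

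By Kashiwara's equivalence, a quotient as in ii) is the direct image of a regular holonomic module $Q$ on $V$ supported on $\Delta$. Each component of the characteristic variety of $Q$ is the conormal variety of a subvariety of $\Delta$, which has codimension at most $\ell+1$ in $V$ by Lemma \ref{codim}. Thus the only component is the conormal variety of $\Delta$.

The vector field $\theta$ acts semisimply on $Q$, with eigenvalues in $\rho+\bbz$. Hence the Fourier transform $\widehat Q$ is a regular holonomic module on $V^*$ (see \cite{Bry86}). It has the same characteristic cycle in $V\times V^*$ as $Q$: with respect to homogeneous generators, the filtrations by the orders in $\partial_y$ and in $y$ differ only by a shift on each eigenspace of $\theta$. By biduality, the characteristic variety of $\widehat Q$ is the conormal variety of the dual cone $\Delta^{\vee}\neq\{0\}$. In particular, $\widehat Q$ has no nonzero subquotient supported at the origin.

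We have $\Delta^{\vee}\subset C_0$ by Lemma \ref{codim}. The torus $T=(\bbc^*)^n$ acts on $X\times V$ preserving $G$, so it preserves every component of $W_G\cap\{G=0\}$. Thus $\bbp(\Delta^{\vee})$ is an orbit closure in the smooth toric variety $\Bl_{\fa}X$. It is therefore smooth, projective, and simply connected.

It follows that $\widehat Q$ is the minimal extension of a flat connection on $\Delta^{\vee}\setminus\{0\}$. The fundamental group of this variety is generated by a loop in a $\bbc^*$-orbit. The monodromy along this loop is a scalar, because $\theta$ acts semisimply with eigenvalues in a single class modulo $\bbz$. Thus $\widehat Q$ is a direct sum of copies of the minimal extension of one connection of rank one. By Theorem \ref{multiplicity one}, there is only one copy. Hence $Q$ is simple and its characteristic cycle has multiplicity one, which proves ii).
\end{proof}

\begin{theorem}\label{generation}
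Under the assumptions of Theorem \ref{main}, if $r<N$, then $i^*\eta_G$ generates $i^*\ns_G$ and
$$
b_{g|_U}(s)=(s+1)b_{\fa}(s).
$$
\end{theorem}
\begin{proof}
Consider the surjections $\psi\colon\ns_{\rho}\to K$ onto simple modules, for all $\rho$. By Theorem \ref{multiplicity one}, there are finitely many of them, up to isomorphism of $K$ and scaling. We choose $L$ so that Lemma \ref{faithful} iii) holds for all the sections $\psi(\eta)$, and Lemma \ref{lefschetz} holds for all the strata outside $X\times\{0\}$.

The submodule of $i^*\ns_G$ generated by $i^*\eta_G$ is stable under $s$, since $\theta$ is tangent to $U$. Suppose that it is proper. Then for some $\rho$ there is a surjection
$$
\phi\colon i^*\ns_{\rho}\to K'
$$
onto a simple module such that $\phi(i^*\eta)=0$. By exactness, $K'$ is a subquotient of $i^*\IC_S(\ls)=\IC_{S_L}(\ls|_{S_L})$ for some simple subquotient $\IC_S(\ls)$ of $\ns_{\rho}$. Let $e$ be the codimension of the image of $S$ in $V$, so that $e\leq\ell+1\leq r-1$. We put $\hs=\hs_S(\ns_{\rho})$.

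We first assume that $e\leq r-2$, which is always the case under condition i). Then $S_L$ is connected and $\pi_1(S_L)\to\pi_1(S)$ is surjective. Thus $\ls|_{S_L}$ is irreducible, and
$$
K'=\IC_{S_L}(\ls|_{S_L})\subset J_{S_L}(\ls|_{S_L}).
$$
Under \eqref{adjunction}, the map $\phi$ corresponds to a morphism of local systems $\hs|_{S_L}\to\ls|_{S_L}$. By the surjectivity on fundamental groups, this extends to a morphism $\hs\to\ls$. Using \eqref{adjunction} again, we get a map
$$
\psi\colon\ns_{\rho}\to J_S(\ls)
$$
with $i^*\psi=\phi$. Its image $K$ satisfies $i^*K=K'$, so $K$ is simple by Lemma \ref{faithful} ii). By the choice of $L$, we have $\phi(i^*\eta)=i^*(\psi(\eta))\neq0$, a contradiction.

Next, we assume that $e=r-1$. Then condition ii) holds and $e=\ell+1$, so Lemma \ref{borderline} applies. The set $S_L$ is a finite union of punctured lines, and it is closed in $U$. Thus $K'=J_{S_L}(\ls')$ for a nonzero local system $\ls'$ supported on one component $\Gamma$ of $S_L$, and $\phi$ corresponds to a surjection $\hs|_{S_L}\to\ls'$.

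Let $\psi\colon\ns_{\rho}\to J_S(\hs)$ be the canonical map. By Lemma \ref{borderline}, its image is simple and $\hs$ has rank one. The map $\hs|_{\Gamma}\to\ls'$ is therefore an isomorphism, and it identifies $\phi$ with $i^*\psi$ near $\Gamma$. By the choice of $L$, the section $i^*(\psi(\eta))$ is nonzero along $\Gamma$, and we again have a contradiction.

This proves the first assertion. The second follows from Lemma \ref{lattice} and \eqref{mustata}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $r<N$. The theorem then follows from Theorem \ref{generation}, Lemma \ref{zero section}, and \eqref{mustata}.
\end{proof}

When $\bff$ defines a complete intersection $Z$ of codimension $r$, we have $\widetilde{\alpha}(Z)=\widetilde{\alpha}(g|_U)$ by \cite[Theorem 1.1]{CDMO24}. Thus Theorem \ref{generation} gives the equality $\widetilde{\alpha}(Z)=\lct(\fa)$ mentioned in the Introduction.

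The examples below use the Thom-Sebastiani theorem \cite[Theorem 5]{BMS06a}: for a sum of two ideals in disjoint sets of variables, the roots are the sums of a root of each. They also use the following known formula, whose proof we include.

\begin{lemma}\label{power}
We have $b_{\fm^d}(s)=\prod_{i=0}^{d-1}\big(s+\frac{n+i}{d}\big)$.
\end{lemma}
\begin{proof}
Let $G=\sum_{|u|=d}y_ux^u$ and $E=\sum_jx_j\partial_{x_j}$. Since $\sum_{|u|=d}\frac{d!}{u!}\partial_x^ux^u=\prod_{i=0}^{d-1}(E+n+i)$, we have
$$
\sum_{|u|=d}\frac{d!}{u!}\,\partial_x^u\partial_{y_u}G^{s+1}=(s+1)\prod_{i=0}^{d-1}(ds+n+i)\,G^s.
$$
By \eqref{mustata}, it follows that $b_{\fm^d}(s)$ divides the product in the statement. By \cite[Corollary 1.1]{BMS06c}, its roots represent every class in $\frac1d\bbz/\bbz$, so the two polynomials are equal.
\end{proof}

\begin{example}
Let $\fa=(x_1,\dots,x_a)^d+(w_1,\dots,w_b)^e$ with $d,e\geq2$, so that $\ell(\fa)=1$. Consider $r\geq4$ equations $f_k=p_k(x)+q_k(w)$, where the $p_k$ and $q_k$ are general forms of degrees $d$ and $e$. By Theorem \ref{main}, the non-integer roots of $b_{\bff}(s)$ are the non-integers among
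$$
-\frac{a+i}{d}-\frac{b+j}{e},\qquad 0\leq i<d,\quad 0\leq j<e.
$$
\end{example}

\begin{example}\label{sharp}
Let $\fa=(x_1,\dots,x_k)+(w_1,w_2)^4$ with $k\geq0$, so that $\ell(\fa)=k$. After a change of coordinates, $k+1$ general linear combinations of the minimal generators generate the ideal $(x_1,\dots,x_k,q(w))$, where $q$ is a general binary quartic. Thus $-k-\frac32$ is a root of $b_{\bff}(s)$. On the other hand, the smallest root of $b_{\fa}(s)$ is $-k-\frac54$.
\end{example}

\begin{example}\label{special}
Let $l_1$ and $l_2$ be general linear forms in two variables, and let $f_1$ and $f_2$ be general linear combinations of $l_1^3$ and $l_2^3$. Both equations contain all the cubic monomials, and $(f_1)$, $(f_2)$, and $(f_1,f_2)$ are Khovanskii non-degenerate. However, $-\frac53$ is a root of $b_{\bff}(s)$ and not of $b_{\fm^3}(s)$.
\end{example}

\section{Cones over general complete intersections}\label{cones}

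The goal of this section is to prove Theorem \ref{cone}. Let $\bff$ and $m$ be as in that theorem, let $Y\subset\bbp^{n-1}$ be the smooth complete intersection defined by $\bff$, and let $g=\sum_iz_if_i$. For an integer $j$, we denote by
$$
P_j\subset H^{n+r}(\{g\neq0\},\bbc)
$$
the span of the classes of $\omega/g^j$, where $\omega$ runs over the polynomial $(n+r)$-forms on $\bba^{n+r}$.

We use two classical results. The first is the extension of Griffiths' description of the Hodge filtration to complete intersections (see \cite{Ter90} and \cite{Kon91}), which gives
\begin{equation}\label{griffiths}
P_j/P_{j-1}\simeq H_{\rm prim}^{n-1-j,\,j-r}(Y)\qquad\text{for }j>r.
\end{equation}
The second is \cite[Th\'eor\`eme 2.5]{Del73}. It says that for $p,q\geq0$ with $p+q=\dim Y$, we have
\begin{equation}\label{deligne}
H^{p,q}_{\rm prim}(Y)\neq0\quad\text{if and only if}\quad\min\{p,q\}\geq\tfrac nd-r.
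\end{equation}
The following lemma is a special case of a result of Saito \cite[Theorem 2]{Sai07}. We give the short argument.

\begin{lemma}\label{pole order}
Let $j$ be an integer such that, for every integer $k\geq j$, the generalized eigenspace of $s$ on $\ns_g$ with eigenvalue $-k$ is supported at the origin. Then $-j$ is a root of $b_g(s)$ if and only if $P_j\neq P_{j-1}$.
\end{lemma}
\begin{proof}
Let $H(-)$ denote the top de Rham cohomology on $\bba^{n+r}$. We localize all $\bbc[s]$-modules at the prime $(s+j)$. For $k\geq0$, the module $t^{-k}\Lambda_g/t^{1-k}\Lambda_g$ then becomes isomorphic to the generalized eigenspace of $\ns_g$ with eigenvalue $-j-k$. Thus $\es_g/t\Lambda_g$ and $\es_g/\Lambda_g$ become supported at the origin, and they have de Rham cohomology only in the top degree. We get inclusions
$$
H(t\Lambda_g)\subset H(\Lambda_g)\subset H(\es_g),
$$
and the first one is strict if and only if $-j$ is a root of $b_g(s)$.

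Let $\omega$ be a top form on $\{g\neq0\}$ that is homogeneous of degree $w$ in the $z_i$ and $dz_i$. Then $(s+w)g^s\omega$ is exact, by Cartan's formula. Thus $s$ acts semisimply on $H(\es_g)$, and localizing is the same as setting $s=-j$. This identifies the three spaces above with $P_{j-1}\subset P_j\subset H^{n+r}(\{g\neq0\},\bbc)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
The ideal $\fa=\fm^d$ has $\ell(\fa)=0$ and a smooth blow-up, so Theorems \ref{main} and \ref{generation} apply for all $r\geq2$. By Lemma \ref{power}, it remains to show that
$$
J=\{r\}\cup\{m+1,\dots,n+r-1-m\}.
$$
The only integer root of $b_{\fa}(s)$ is $-\lceil n/d\rceil$. Since $V(\bff)$ is smooth of codimension $r$ away from the origin, $-r$ is a root of $b_{\bff}(s)$, and the Bernstein-Sato polynomial of $g$ on $\{x\neq0\}$ is $(s+1)(s+r)$. On $\{z\neq0\}$, it is $(s+1)b_{\fa}(s)$.

We first consider the integers $j>m$. By the previous paragraph, Lemma \ref{pole order} applies to $j$. By \eqref{griffiths} and \eqref{deligne}, we have $j\in J$ if and only if $\min\{n-1-j,\,j-r\}\geq m-r$, that is, $j\leq n+r-1-m$.

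Next, we show that $j\notin J$ for $r<j\leq m$. If there is such a $j$, then $m=\lceil n/d\rceil$. The section $v=(s+1)(s+r)\eta_g$ is supported on $\{x=0\}$, and $E=\sum_kx_k\partial_{x_k}$ acts on it as $ds$. On a module supported on $\{x=0\}$, the vector field $E$ acts semisimply with eigenvalues in $\bbz_{\leq-n}$. Thus $b_{\bff}(s)/(s+r)$ has simple roots, all of which are at most $-n/d$. It follows that $-j$ is not a root for $r<j<m$, and that $-m$ is a simple root of $b_{\bff}(s)$. Since $-m$ is already a root of $b_{\fa}(s)$, we also have $m\notin J$.

Finally, we show that $r\in J$. This is clear unless $-r$ is a root of $b_{\fa}(s)$, so we assume that $\lceil n/d\rceil=r$. We need to show that $-r$ is a multiple root of $b_g(s)$. Let $h$ be a form of degree $rd-n\geq0$ that does not vanish identically on $Y$, and consider the meromorphic continuation of
$$
I(s)=\int_{\bbc^{n+r}}|g|^{2s}|h(x)|^2e^{-|x|^2-|z|^2}.
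$$
Integrating over $z$ and then radially in $x$, we get
$$
I(s)=c\,\Gamma(s+1)\,\Gamma(ds+dr)\int_{|x|=1}\Big(\sum_{i=1}^r|f_i|^2\Big)^s|h|^2
$$
for some $c>0$. Since $Y$ is smooth of codimension $r$, the last integral converges for $s>-r$ and tends to infinity as $s$ decreases to $-r$. Thus $I(s)$ has a pole of order at least three at $-r$.

On the other hand, iterating the functional equation gives operators $Q_k(s)$ such that
$$
b_g(s)b_g(s+1)\cdots b_g(s+k-1)\,|g|^{2s}=Q_k(s)\big(g^k|g|^{2s}\big).
$$
Integrating by parts with $k\gg0$, we see that the order of the pole is at most the number of roots of $b_g(s)$ in $\bbz_{\geq-r}$, counted with multiplicity. By Theorem \ref{main}, the only such roots are $-r$ and the simple root $-1$. Hence $-r$ is a multiple root, which completes the proof.
\end{proof}

\end{document}
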